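\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\langle x\rangle}
\newcommand{\dd}{{\rm d}}
\newcommand{\id}{{\rm id}}
\newcommand{\pr}{{\rm p}}
\newcommand{\Wo}{\mathring{W}}
\newcommand{\Co}{\mathring{C}^\infty_c}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Dir}{\mathsf{D}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The sharp range of weights for perfect fluid flows on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
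\maketitle

\begin{abstract}
We prove that the Euler equation on $\R^d$ is well-posed in the weighted Sobolev space $W^{m,p}_\delta$, $m>1+d/p$, if and only if $-1<\delta+d/p<d+1$. The velocity may thus grow as $|x|^\beta$ for any $\beta<1$, and the solutions are global when $d=2$. For all other weights, generic initial data have no solution, whatever the pressure. At the linear threshold, and beyond it if $m$ is large enough, they do not even have a weak solution that stays bounded in $W^{m,p}_\delta$.
\end{abstract}

\section{Introduction}\label{sec:intro}
Consider an ideal incompressible fluid that fills $\R^d$, $d\ge2$. Its velocity $u$ and pressure $\pr$ solve the Euler equation
\begin{equation}\label{eq:euler}
u_t+(u\cdot\nabla)u=-\nabla\pr,\qquad \Div u=0,\qquad u|_{t=0}=u_0 .
\end{equation}
For $1<p<\infty$, $\delta\in\R$, and an integer $m\ge0$, let $W^{m,p}_\delta$ be the space of scalar or tensor valued functions with finite norm
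\[
\|f\|_{W^{m,p}_\delta}=\sum_{|\alpha|\le m}\big\|\x^{\delta+|\alpha|}\partial^\alpha f\big\|_{L^p},\qquad \x=\sqrt{1+|x|^2}.
\]
We denote the divergence free vector fields in $W^{m,p}_\delta$ and in $C^\infty_c$ by $\Wo^{m,p}_\delta$ and $\Co$. Throughout the paper
\[
m>1+d/p,\qquad \sigma:=\delta+d/p .
\]
The space $W^{m,p}_\delta$ contains $\x^\beta$ exactly when $\beta<-\sigma$. We write $\dd u$ for the Jacobian matrix and $\omega=\curl u$ for the vorticity form, $\omega_{ij}=\partial_iu_j-\partial_ju_i$.

McOwen and Topalov \cite{MT} proved that for $-1/2<\sigma<d+1$ the equation \eqref{eq:euler} is locally well-posed in the class
\begin{equation}\label{eq:class}
u\in C\big([0,\tau],\Wo^{m,p}_\delta\big)\cap C^1\big([0,\tau],\Wo^{m-1,p}_\delta\big),
\end{equation}
with $\nabla\pr$ tending to zero at infinity.\footnote{The 2021 preprint assumes $m>3+d/p$ for $\sigma\ge d-1$. In \cite{MT2} the result is quoted for all $m>1+d/p$.} This allows the growth $|x|^\beta$ with $\beta<1/2$. We determine all the weights for which \eqref{eq:euler} is well-posed, making no assumption on the pressure at infinity.

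If $\sigma<0$, then for each $\xi\in C^2([0,\tau],\R^d)$ with $\xi(0)=\dot\xi(0)=0$ the generalized Galilean transformation
\begin{equation}\label{eq:galileo}
u^\xi(t,x)=u\big(t,x-\xi(t)\big)+\dot\xi(t),\qquad \nabla\pr^\xi(t,x)=\nabla\pr\big(t,x-\xi(t)\big)-\ddot\xi(t),
\end{equation}
preserves the equation, the initial data, and the class \eqref{eq:class}. As in \cite{CW}, we remove this freedom by asking that the particle starting at the origin be unaccelerated:
\begin{equation}\label{eq:normal}
u\big(t,t\,u_0(0)\big)=u_0(0).
\end{equation}

\begin{Th}\label{th:main1}
Assume $d\ge2$, $1<p<\infty$, and $m>1+d/p$.
\begin{itemize}
\item[\rm(a)] Let $-1<\delta+d/p<d+1$. For every $\rho>0$ there is $\tau>0$ such that each $u_0\in\Wo^{m,p}_\delta$ of norm less than $\rho$ has a solution \eqref{eq:class} of \eqref{eq:euler} that depends continuously on $u_0$. If $\delta+d/p\ge0$, this solution is unique. If $\delta+d/p<0$, it is the unique solution satisfying \eqref{eq:normal}, and all other solutions are its transforms \eqref{eq:galileo}. If its maximal time of existence $T$ is finite, then $\int_0^T\|\omega\|_{L^\infty}\,\dd t=\infty$. For $d=2$ it is global.
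\item[\rm(b)] Let $\delta+d/p\le-1$ or $\delta+d/p\ge d+1$. Then the data for which \eqref{eq:euler} has a solution \eqref{eq:class}, for some $\tau>0$ and some pressure, form a meagre subset of $\Wo^{m,p}_\delta$.
\end{itemize}
\end{Th}

For $\sigma<-1$, part (b) has a short proof that exploits the time derivative in \eqref{eq:class}. One may then suspect that only the class of solutions is at fault. Our second result addresses this. By a {\em bounded solution} on $[0,\tau]$ with data $u_0$ we mean $u\in L^\infty\big((0,\tau),\Wo^{m,p}_\delta\big)$ such that, for every $\phi\in\Co$ and almost every $t$,
\begin{equation}\label{eq:weak}
\int u(t)\cdot\phi\,\dd x=\int u_0\cdot\phi\,\dd x+\int_0^t\!\!\int u\cdot(u\cdot\nabla)\phi\,\dd x\,\dd s .
\end{equation}
Every solution \eqref{eq:class} is a bounded solution. The definition says nothing about the pressure, and for $\sigma<-1$ it lets particles escape to infinity, or arrive from there, in finite time. Set
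\begin{equation}\label{eq:kappa}
\kappa:=m-1\ \text{ if }d=2,\qquad \kappa:=\frac{m+1}{d-1}\ \text{ if }d\ge3 .
\end{equation}

\begin{Th}\label{th:main2}
Assume $d\ge2$, $1<p<\infty$, and $m>1+d/p$.
\begin{itemize}
\item[\rm(a)] The data that have a bounded solution on some interval form a meagre subset of $\Wo^{m,p}_\delta$ if $\sigma\ge d+1$, if $\sigma=-1$, and if
\begin{equation}\label{eq:condition}
\sigma<-1,\qquad \delta+m+\kappa\ge0,\qquad \kappa p>d-1 .
\end{equation}
\item[\rm(b)] Let $d=2$ and $\sigma<-1$. The data that have, on some interval, a bounded solution none of whose particles escapes to infinity form a meagre subset of $\Wo^{m,p}_\delta$.
\end{itemize}
\end{Th}

\begin{Rem}
For any $d$, $p$, and $\sigma<-1$, condition \eqref{eq:condition} holds for all large $m$. For $d=2,3$ its last inequality is automatic, and it covers $-2\le\sigma<-1$ for every $m>1+d/p$. We do not know whether Theorem \ref{th:main2}\,{\rm(a)} remains true for $\sigma<-1$ when \eqref{eq:condition} fails.
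\end{Rem}

The next result holds for all $\sigma<-1$ and is the first step towards Theorem \ref{th:main2}. Let $\varphi$ be the flow of a bounded solution with data $u_0\in\Co$, and let $\omega_0=\curl u_0$. We say that the solution has {\em no inflow} if $\supp\omega(t)\subseteq\varphi(t,\supp\omega_0)$ for as long as the trajectories starting in $\supp\omega_0$ exist. This is the case whenever no particle arrives from infinity.

\begin{Prop}\label{prop:inflation}
Assume $m>1+d/p$ and $\sigma<-1$, and let $M,\tau>0$. Every ball in $\Wo^{m,p}_\delta$ contains some $u_0\in\Co$ for which no bounded solution on $[0,\tau]$ without inflow has norm at most $M$.
\end{Prop}

The main difficulty in Theorem \ref{th:main2} is that vorticity arriving from infinity could exert an arbitrary strain, much stronger than that of the data. We keep it out by surrounding the origin with a rapidly oscillating perturbation. This perturbation disappears in the weak limit, but it leaves behind a bound on the deformation of the fluid that carried it. The bound turns a large material shell into a barrier.

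\medskip
\noindent{\em Related work.} The Lagrangian method of Ebin and Marsden \cite{EM} was brought to weighted spaces by Cantor \cite{Cantor}. The local statement in Theorem \ref{th:main1}\,(a) for $\sigma>-1/2$ is the result of \cite{MT}, and we reprove it because this takes only a few lines. The same range is treated for the Navier--Stokes equation in \cite{MT2}. For $d=2$ and bounded vorticity, growth with $\beta<1/2$ was obtained by Cozzi and Kelliher \cite{CK}, and globally in time by Cobb and Koch \cite{CoK}. Faster growth is allowed in \cite{BMP} under an integrability condition on the vorticity, and in \cite{EJ} under a symmetry condition.

The work closest to Theorem \ref{th:main1}\,(a) is that of Chae and Wolf \cite{CW}. They construct local solutions in a generalized Campanato space that contains $W^{m,p}_\delta$ for $\sigma>-1$, and they prove a criterion of Beale--Kato--Majda type \cite{BKM} there. So the existence of some classical solution for these data is known, and \eqref{eq:normal} is their normalization. What (a) adds for $-1<\sigma\le-1/2$ is that the solution stays in $W^{m,p}_\delta$ and depends continuously on the data in that space.

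The obstruction for $\sigma\ge d+1$ goes back to Dobrokhotov and Shafarevich \cite{DS}; see also \cite{BM,MT}. Linear velocity fields give simple examples of non-uniqueness and blow-up \cite{CW}, but we know of no earlier non-existence theorem for $\sigma\le-1$. The use of small-scale perturbations to convert Lagrangian deformation into growth of norms appears in Koch \cite{Koch} and Bourgain and Li \cite{BL}. Alazard and Said \cite{AS} combine a transfer of this kind with Baire's theorem. As far as we know, the use of such perturbations as a barrier is new.

\section{Weighted spaces and the div-curl operator}\label{sec:spaces}
We write $B_r$ for the ball of radius $r$ about $0\in\R^d$ and $\|\cdot\|$ for the norm of $W^{m,p}_\delta$. We use the following known facts. The first three are in \cite[Sections 1, 2 and Appendix A]{MT}, and the last is due to McOwen \cite{McOwen}.
\begin{itemize}
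\item[$(A)$] If $f\in W^{k,p}_\delta$ and $|\alpha|<k-d/p$, then $\x^{\sigma+|\alpha|}|\partial^\alpha f|$ is bounded by $C\|f\|_{W^{k,p}_\delta}$ and tends to zero at infinity. For $k>d/p$, multiplication $W^{k,p}_{\delta_1}\times W^{k,p}_{\delta_2}\to W^{k,p}_{\delta_1+\delta_2+d/p}$ is bounded.
\item[$(B)$] For $\sigma>-1$, the set $\D^{m,p}_\delta$ of maps $\varphi\in\id+W^{m,p}_\delta$ with $\det\dd\varphi>0$ is open and is a topological group of $C^1$-diffeomorphisms. For every $\gamma\in\R$, the map $R_\varphi f:=f\circ\varphi$ is an isomorphism of $W^{k,p}_\gamma$, $0\le k\le m$, and is jointly continuous in $(\varphi,f)$ for $k=m$. The map $\varphi\mapsto(\dd\varphi)^{-1}-{\rm I}\in W^{m-1,p}_{\delta+1}$ is smooth.
\item[$(C)$] For $\sigma>-1$, the flow of $u\in C([0,\tau],W^{m,p}_\delta)$ belongs to $C^1([0,\tau],\D^{m,p}_\delta)$.
\item[$(D)$] If $k\ge0$ and $s=\gamma+d/p\notin\Z$, the range of $\Delta:W^{k+2,p}_\gamma\to W^{k,p}_{\gamma+2}$ consists of the functions orthogonal to all harmonic polynomials of degree less than $s-d+2$. In particular, $\Delta$ is onto if $s<d-2$.
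\end{itemize}

Let $\Dir$ be the sum of the exterior derivative and its formal adjoint, acting on differential forms of all degrees. It has constant coefficients, and $\Dir^2=-\Delta$. We identify vector fields with $1$-forms. Then $\Dir u=\curl u$ if $\Div u=0$, and $\Dir\nabla\pi=-\Delta\pi$ for a function $\pi$.

\begin{Lem}\label{le:dirac}
For $-1<\sigma<0$, the operator $\Dir:W^{m,p}_\delta\to W^{m-1,p}_{\delta+1}$ is onto, and its kernel consists of the constant forms.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{le:dirac}]
Given $g$, solve $-\Delta h=g$ in $W^{m+1,p}_{\delta-1}$ by $(D)$. Then $\Dir(\Dir h)=g$. An element of the kernel is harmonic and $o(|x|)$, hence constant. Constants lie in $W^{m,p}_\delta$ since $\sigma<0$.
\end{proof}

The pressure satisfies $-\Delta\pr=Q(u)$, where $Q(u):=\tr(\dd u)^2$.

\begin{Lem}\label{le:decay}
Let $\sigma>-1/2$, and let $s=\gamma+d/p$ be a non-integer with $0<s<\min(2\sigma+1,d+1)$. For $u\in\Wo^{m,p}_\delta$ the equation $-\Delta\pi=Q(u)$ has a solution with $\nabla\pi\in W^{m,p}_\gamma$, and $\nabla\pi$ is unique and depends continuously on $u$.
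\end{Lem}

\begin{proof}[Proof of Lemma \ref{le:decay}]
By $(A)$, the map $u\mapsto Q(u)\in W^{m-1,p}_{\gamma+1}$ is continuous. Let $h$ be a polynomial of degree $j<s-d+1$, so that $j\le1$. Since $Q(u)=\sum\partial_i\partial_k(u_iu_k)$, two integrations by parts give $\int_{B_R}hQ(u)\,\dd x=O(R^{j+d-2-2\sigma})\to0$. By $(D)$ we can solve for $\pi\in W^{m+1,p}_{\gamma-1}$. The kernel of $\Delta$ in this space contains at most the constants, and continuity follows from the open mapping theorem.
\end{proof}

\section{The case $-1<\delta+d/p<d+1$}\label{sec:wellposed}

\begin{proof}[Proof of Theorem \ref{th:main1}\,{\rm(a)}]
In the first three steps we assume $-1<\sigma<0$.

\smallskip
\noindent{\em Existence.} Let $E$ be the space of forms $f\in W^{m,p}_\delta$ with $f(0)=0$. By Lemma \ref{le:dirac} and $(B)$,
\[
\Dir_\varphi:=R_\varphi\circ\Dir\circ R_{\varphi^{-1}}:E\to W^{m-1,p}_{\delta+1}
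\]
is an isomorphism for each $\varphi\in\D^{m,p}_\delta$. It is a first order operator whose coefficients are linear in $(\dd\varphi)^{-1}$. Since $\sigma+1>0$, the space $W^{m-1,p}_{\delta+1}$ is an algebra. Hence $\Dir_\varphi$ and its inverse are smooth in $\varphi$ in the operator norm, and the right side of
\begin{equation}\label{eq:ode}
\dot\varphi=v,\qquad \dot v=-\Dir_\varphi^{-1}\tr\big(\dd v\,(\dd\varphi)^{-1}\big)^2
\end{equation}
is smooth on $\D^{m,p}_\delta\times W^{m,p}_\delta$. To identify it, put $u=v\circ\varphi^{-1}$, solve $-\Delta\pr=Q(u)$ in $W^{m+1,p}_{\delta-1}$, and add a linear function to $\pr$ so that $\nabla\pr(\varphi(0))=0$. The second equation then reads $\dot v=-\nabla\pr\circ\varphi$.

The point $(\id,0)$ is an equilibrium of \eqref{eq:ode}. So for $\|u_0\|<\rho_0$, with some $\rho_0>0$, the solution with data $(\id,u_0)$ exists on $[0,1]$ and depends smoothly on $u_0$. The symmetry $\big(\varphi(\lambda t),\lambda v(\lambda t)\big)$ gives the same for $\|u_0\|<\rho$ on $[0,\rho_0/\rho]$. By $(B)$, both $u$ and $\nabla\pr$ are continuous in $(t,u_0)$ with values in $W^{m,p}_\delta$. We have $u_t=-(u\cdot\nabla)u-\nabla\pr$, which is continuous with values in $W^{m-1,p}_\delta$ by $(A)$. Moreover,
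\[
\partial_t\big((\Div u)\circ\varphi\big)=\partial_t\tr\big(\dd v\,(\dd\varphi)^{-1}\big)=-\big(\Delta\pr+Q(u)\big)\circ\varphi=0,
\]
so $\Div u=0$. Finally, $\dot v(t,0)=0$ gives \eqref{eq:normal}.

\smallskip
\noindent{\em Uniqueness.} Let $u$ be any solution \eqref{eq:class}, with flow $\varphi$ given by $(C)$. The curve $t\mapsto\varphi(t,0)$ is $C^2$, and the transformation \eqref{eq:galileo} with $\xi=t\,u_0(0)-\varphi(t,0)$ achieves \eqref{eq:normal}. So assume \eqref{eq:normal}. Then $\nabla\pr(t,\varphi(t,0))=0$. By the equation, $\nabla\pr(t)\in W^{m-1,p}_\delta$ is $o(|x|)$, and $-\Delta\pr=Q(u)$. Liouville's theorem shows that $\nabla\pr$ is the field described after \eqref{eq:ode}. Hence $(\varphi,u\circ\varphi)$ solves \eqref{eq:ode}, and $u$ is the solution constructed above.

\smallskip
\noindent{\em Continuation.} Let $u$ satisfy \eqref{eq:normal} on $[0,T)$, $T<\infty$, and put $Y=\|\omega\|_{W^{m-1,p}_{\delta+1}}$. By Lemma \ref{le:dirac} and \eqref{eq:normal},
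\[
\|u\|\le C(1+Y),\qquad |u(t,x)|\le C\big(1+\|\dd u\|_{L^\infty}\big)\x,
\]
with $C$ depending on $T$ and $u_0(0)$. The vorticity satisfies
\begin{equation}\label{eq:vorticity}
\omega_t+(u\cdot\nabla)\omega+(\dd u)^T\omega+\omega\,\dd u=0 .
\end{equation}
Therefore, for $|\alpha|\le m-1$, the function $F_\alpha=(\partial_t+u\cdot\nabla)\partial^\alpha\omega$ is a sum of products of two derivatives of $\dd u$, of total order $|\alpha|$. The Gagliardo--Nirenberg inequality, applied on $B_2$ and on dyadic annuli rescaled to unit size, gives
\[
\big\|\x^{\delta+1+|\alpha|}F_\alpha\big\|_{L^p}\le C\|\dd u\|_{L^\infty}\|u\|.
\]
Integrating along the volume preserving flow, we get
\[
Y(t)\le Y(0)+C\int_0^t\big(1+\|\dd u\|_{L^\infty}\big)(1+Y)\,\dd s .
\]
The norm $\|u\|$ controls $\dd u$ in $L^r\cap C^{\theta}$ for some $r<\infty$ and $\theta>0$. The homogeneous Littlewood--Paley piece of $\dd u$ at frequency $2^j$, $j\in\Z$, is thus bounded by $C\min\big(\|\omega\|_{L^\infty},2^{jd/r}\|u\|,2^{-j\theta}\|u\|\big)$. Summation yields
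\[
\|\dd u\|_{L^\infty}\le C\big(1+\|\omega\|_{L^\infty}\log(e+Y)\big).
\]
If $\int_0^T\|\omega\|_{L^\infty}\dd t<\infty$, Gronwall's lemma shows that $\|u\|$ is bounded on $[0,T)$. We restart at a time close to $T$ and restore \eqref{eq:normal} by a Galilean transformation. This extends $u$ beyond $T$. For $d=2$ the norm $\|\omega\|_{L^\infty}$ is conserved, so the solution is global.

\smallskip
\noindent{\em The weights $0\le\sigma<d+1$.} Regard $u_0$ as an element of $W^{m,p}_{\delta_0}$, where $\delta_0+d/p=-1/4$, and take the solution found above on any compact interval of existence. Its pressure gradient is $\nabla\pi+c(t)$, with $\nabla\pi$ given by Lemma \ref{le:decay} and $c(t)=-\nabla\pi(t,t\,u_0(0))$. After the transformation \eqref{eq:galileo} with $\ddot\xi=c$, the pressure gradient is the decaying one. The new velocity $u$ and its flow $\varphi\in\D^{m,p}_{\delta_0}$ are continuous in $(t,u_0)$, and
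\begin{equation}\label{eq:bootstrap}
u(t)=\Big(u_0-\int_0^t\nabla\pr(s)\circ\varphi(s)\,\dd s\Big)\circ\varphi(t)^{-1}.
\end{equation}
Suppose that $u$ is continuous in $(t,u_0)$ with values in $W^{m,p}_{\delta'}$, where $\delta'\ge\delta_0$. By Lemma \ref{le:decay}, \eqref{eq:bootstrap}, and $(B)$, the same holds for $\nabla\pr$ and $u$ with the weight $\min(\delta,\delta'+1/2)$. After finitely many steps we reach $\delta$. This gives existence, continuous dependence, and the continuation criterion. Two solutions \eqref{eq:class} with the same data differ by a transformation \eqref{eq:galileo}. Both vanish at infinity, so $\dot\xi=0$.
\end{proof}

\section{The cases $\delta+d/p=-1$ and $\delta+d/p\ge d+1$}\label{sec:endpoints}
We begin with some remarks that apply to all weights. For an open set $\mathcal O\subseteq\R^d$, a {\em solution on $\mathcal O$} is a divergence free $u\in L^\infty\big((0,\tau),W^{m,p}_{\rm loc}(\mathcal O)\big)$ that satisfies \eqref{eq:weak} for $\phi$ supported in $\mathcal O$. Testing with $\phi=A\nabla\psi$, where $A$ is a constant antisymmetric matrix, gives \eqref{eq:vorticity}. Thus $\omega_t\in L^\infty\big((0,\tau),L^p_{\rm loc}\big)$, while $\omega$ is locally H\"older in $x$, uniformly in $t$. It follows that $\omega$ is continuous on $[0,\tau]\times\mathcal O$, that $\omega(0)=\omega_0$, and that its Sobolev bounds hold for every $t$.

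For $\mathcal O=\R^d$, let $G_t$ be the open set of points whose trajectories exist on $[0,t]$. The flow $\varphi(t):G_t\to\R^d$ is injective, $C^1$, and volume preserving. The map $(t,x)\mapsto(t,\varphi(t,x))$ is locally bi-Lipschitz and $\omega$ is locally $W^{1,p}$ in $(t,x)$. So \eqref{eq:vorticity} integrates to Cauchy's formula
\begin{equation}\label{eq:cauchy}
(\dd\varphi)^T\big(\omega(t)\circ\varphi\big)\,\dd\varphi=\omega_0\quad\text{on }G_t .
\end{equation}
For compactly supported $\omega$ we write $\B\omega=\Delta^{-1}\Div\omega$ for the Biot--Savart integral, where $(\Div\omega)_j=\sum_i\partial_i\omega_{ij}$. If $\Div u=0$ and $\curl u=\omega$, then $u-\B\omega$ is harmonic.

Let $\F_{M,\tau}$ be the set of data that have a bounded solution on $[0,\tau]$ of norm at most $M$. It is closed by Lemma \ref{le:compact} in Appendix \ref{sec:A}. Let $\U(u_*,\varepsilon)$ be the ball in $\Wo^{m,p}_\delta$ with center $u_*$ and radius $\varepsilon$. By Lemma \ref{le:dense}, to prove Theorem \ref{th:main2}\,(a) it suffices to rule out
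\begin{equation}\label{eq:ball}
\U(u_*,2\varepsilon)\subseteq\F_{M,\tau}\quad\text{for some }u_*\in\Co\text{ and }\varepsilon,M,\tau>0 .
\end{equation}

\begin{Lem}\label{le:V}
There is $V\in\Co$ with $0\notin\supp V$ such that $\int(V_1^2-V_2^2)\,\dd x\ne0$ and the Jacobian matrix of $\B\curl\big((V\cdot\nabla)V\big)$ does not vanish at $0$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{le:V}]
Take $V=(\partial_2\psi,-\partial_1\psi,0,\dots,0)$, with $\psi\in C^\infty_c$ and $\|\partial_1\psi\|_{L^2}\ne\|\partial_2\psi\|_{L^2}$. Let $\Gamma$ be the fundamental solution of $-\Delta$. Outside $\supp V$ the field in question is $\nabla P$, where
\[
P=\Gamma*Q(V)=\sum_{i,j}\Big(\int V_iV_j\,\dd x\Big)\partial_i\partial_j\Gamma+O(|x|^{-d-1}).
\]
The leading term is not zero, because the matrix $\int V_iV_j\,\dd x$ is not scalar. So $\nabla^2P\ne0$ at some point outside $\supp V$, and we translate this point to the origin.
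\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main2}\,{\rm(a)} for $\sigma=-1$]
Assume \eqref{eq:ball}. Take $V$ from Lemma \ref{le:V}, multiplied by a small constant so that $\|RV(\cdot/R)\|<\varepsilon$ for all $R\ge1$. Let $u_R$ be a solution of norm at most $M$ with data $u_*+RV(\cdot/R)$, and set $U_R(t,y)=R^{-1}u_R(t,Ry)$.

By $(A)$ we have $|u_R|\le C\x$. So all trajectories exist in both time directions and change $\x$ by a bounded factor. By \eqref{eq:cauchy}, $\curl U_R$ is supported in $B_{C/R}\cup\mathcal A$, where $\mathcal A$ is a fixed compact annulus. The $U_R$ are bounded in $W^{m,p}_{\rm loc}(\R^d\setminus\{0\})$. By Lemma \ref{le:compact}, a subsequence converges to a solution $U$ on $\R^d\setminus\{0\}$ with data $V$. Its vorticity $\Omega$ is supported in $\mathcal A$, and for almost every $t$,
\begin{equation}\label{eq:critical}
|U|\le C|y|,\qquad|\dd U|\le C,\qquad\int|\dd U|^p\,|y|^{-d}\,\dd y\le C .
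\end{equation}
For such $t$ the field $U$ is Lipschitz on $\R^d$. Hence $U-\B\Omega$ is harmonic on $\R^d$, and it is affine. The convergence of the integral in \eqref{eq:critical} at infinity makes it constant. So $U=\B\Omega-(\B\Omega)(0)$ is smooth near the origin, and the convergence of the integral at the origin gives
\begin{equation}\label{eq:nostrain}
\dd\big(\B\Omega(t)\big)(0)=0 .
\end{equation}
Since $\Omega$ is continuous, \eqref{eq:nostrain} holds for all $t$, and $U(t)\to V$ uniformly as $t\to0$. Therefore $t^{-1}\big(\Omega(t)-\Omega(0)\big)\to-\curl\big((V\cdot\nabla)V\big)$ as distributions supported in $\mathcal A$. Differentiating \eqref{eq:nostrain} at $t=0$ contradicts Lemma \ref{le:V}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main2}\,{\rm(a)} for $\sigma\ge d+1$]
We adapt the identity of \cite{DS}. Let $\zeta\in C^\infty_c(B_2)$ equal $1$ on $B_1$. Set $\psi=\zeta x_1x_2$, $\phi=(\partial_2\psi,-\partial_1\psi,0,\dots,0)$, and $h=\zeta(x_1^2-x_2^2)/2$. Then $\phi=\nabla h$ on $B_1$. For $f\in\Wo^{m,p}_\delta$, by $(A)$,
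\[
\int f\cdot R\,\phi(x/R)\,\dd x=\int f\cdot R\,(\phi-\nabla h)(x/R)\,\dd x=O\Big(R^{d+1}\sup_{|x|\ge R}|f|\Big)\to0 .
\]
Testing \eqref{eq:weak} with $R\phi(\cdot/R)$ thus shows that a bounded solution satisfies $\int(u_1^2-u_2^2)\,\dd x=0$ for almost every $t$. The space $W^{m,p}_\delta$ embeds compactly in $L^2$, and $\omega(t)\to\omega_0$ as $t\to0$. Hence $u(t)\to u_0$ in $L^2$, and $u_0$ satisfies the same identity. By Lemma \ref{le:V} this places $u_0$ in the zero set of a nonzero continuous quadratic form, which is nowhere dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main1}\,{\rm(b)}]
Only $\beta:=-\sigma>1$ remains. Put $N(u_0)=\curl\big((u_0\cdot\nabla)u_0\big)$. If there is a solution \eqref{eq:class}, then $N(u_0)=-\curl u_t(0)\in W^{0,p}_{\delta+1}$. The map $N$ is continuous into $L^p_{\rm loc}$, so the sets $\{u_0:\|N(u_0)\|_{W^{0,p}_{\delta+1}}\le M\}$ are closed. Let $u_*\in\Co$, and take $V$ from Lemma \ref{le:V}, so that $N(V)\ne0$. For large $R$, the field $u_*+\varepsilon R^\beta V(\cdot/R)$ is within $C\varepsilon$ of $u_*$, while its image under $N$ has norm at least $c\,\varepsilon^2R^{\beta-1}$. So these closed sets have empty interior.
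\end{proof}

\section{Proof of Proposition \ref{prop:inflation}}\label{sec:inflation}
For a matrix $F$ of determinant one, let $s_1\ge\dots\ge s_d$ be the singular values of $F^{-1}$, and set $J(F):=s_1^ms_2$. In the operator norm, with $\kappa$ as in \eqref{eq:kappa},
\begin{equation}\label{eq:J}
J(F)\ge|F^{-1}|^{m-1},\qquad J(F)\ge|F|^{\kappa}.
\end{equation}
The first inequality holds because $s_1s_2\ge1$. For $d=2$ we have $|F|=|F^{-1}|$. For $d\ge3$ we have $|F|=s_1\cdots s_{d-1}\le s_1s_2^{d-2}$ and $\kappa\le m$, so $|F|^\kappa\le s_1^\kappa s_2^{m+1-\kappa}\le s_1^ms_2$.

\begin{Lem}\label{le:tracer}
Let $u_0\in\Co$, and let $\nu$ be a finite positive measure whose support is compact and disjoint from $\supp\omega_0$. There are fields $v_\lambda\in\Co$, $\lambda=1,2,\dots$, supported in a fixed compact set and tending to zero in $W^{m-1,p}\cap C^1$, such that the following holds for every continuous $g\ge0$, with $C=C(d,m,p)$.
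\begin{itemize}
\item[\rm(a)] $\limsup_{\lambda\to\infty}\int g\,|\nabla^mv_\lambda|^p\,\dd x\le C\int g\,\dd\nu$.
\item[\rm(b)] Suppose that solutions $u_\lambda$ on $\R^d$ with data $u_0+v_\lambda$ converge to $u$, along a subsequence, as in Lemma \ref{le:compact}. Then the flow of $u$ satisfies, for every $t$ and along this subsequence,
\[
\int_{G_t}J\big(\dd\varphi(t)\big)^p\,g\big(\varphi(t)\big)\,\dd\nu\le C\liminf_{\lambda\to\infty}\int g\,|\nabla^{m-1}\omega_\lambda(t)|^p\,\dd x .
\]
\end{itemize}
\end{Lem}

\begin{proof}[Proof of Lemma \ref{le:tracer}]
Let $A$ run over a basis of the antisymmetric matrices, and choose nonzero $\psi_A\in C^\infty_c((0,1)^d)$ with disjoint supports. Put $w=\sum_AA\nabla\psi_A\in\Co$. For orthonormal $b_1,b_2$, the function $\curl(A\nabla\psi_A)(b_1,b_2)$ is obtained from $\psi_A$ by a constant coefficient operator whose symbol at $b_1$ is $\pm b_2\cdot Ab_1$. This is nonzero for some $A$, and a nonzero operator of this kind is injective on $C^\infty_c$. By compactness,
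\begin{equation}\label{eq:w}
\big\|(\curl w)(b_1,b_2)\big\|_{L^p}\ge c>0\quad\text{for all orthonormal }b_1,b_2 .
\end{equation}
With $Q_n=\lambda^{-1}\big(n+[0,1)^d\big)$, define
\[
v_\lambda(x)=\lambda^{d/p-m}\sum_{n\in\Z^d}\nu(Q_n)^{1/p}\,w(\lambda x-n).
\]
Then $\int_{Q_n}|\nabla^jv_\lambda|^p\,\dd x=C_j\lambda^{(j-m)p}\nu(Q_n)$ and $\|v_\lambda\|_{C^1}\le C\nu(\R^d)^{1/p}\lambda^{1+d/p-m}$. This gives (a) and the convergence to zero.

To prove (b), fix $t$ and a compact set $\K\subseteq G_t\cap\supp\nu$. Consider a cube $Q_n$ containing a point $x_n\in\K$. For large $\lambda$ it is disjoint from $\supp\omega_0$. Put $F=\dd\varphi(t,x_n)$, and choose orthonormal bases $a_i$, $b_i$ with $F^{-1}a_i=s_ib_i$. By Lemma \ref{le:compact} we have $\dd\varphi_\lambda(t)=F+o(1)$ on $Q_n$, uniformly in $n$. The $s_i$ are bounded above and below on $\K$.

Let $f$ be the restriction of $\omega_\lambda(t)(a_1,a_2)$ to $\varphi_\lambda(t,Q_n)$. By \eqref{eq:cauchy}, it is compactly supported in the interior of this set, and
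\[
f\circ\varphi_\lambda(t)=(\curl v_\lambda)\big(s_1b_1+o(1),\,s_2b_2+o(1)\big).
\]
So \eqref{eq:w} gives $\|f\|_{L^p}^p\ge c\,(s_1s_2)^p\lambda^{(1-m)p}\nu(Q_n)$. Since $F^Ta_1=b_1/s_1$, the set $\varphi_\lambda(t,Q_n)$ lies in a slab of width $C/(s_1\lambda)$ orthogonal to $a_1$. Applying Poincar\'e's inequality $m-1$ times in the direction $a_1$, we obtain
\[
\int_{\varphi_\lambda(t,Q_n)}|\nabla^{m-1}\omega_\lambda(t)|^p\,\dd x\ge c\,(s_1\lambda)^{(m-1)p}\|f\|^p_{L^p}\ge c\,J(F)^p\,\nu(Q_n).
\]
The sets $\varphi_\lambda(t,Q_n)$ are disjoint, and $g=g(\varphi(t,x_n))+o(1)$ on them. We sum over $n$, let $\lambda\to\infty$, and then let $\K$ exhaust $G_t\cap\supp\nu$.
\end{proof}

\begin{Lem}\label{le:growth}
There is no constant $K$ with the following property: for all $V\in\Co$ and $S>0$ there is a solution $U$ on $[0,S]\times\R^d$ with data $V$ and compactly supported vorticity $\Omega$, such that $U=\B\Omega$ and $\|\nabla^mU(s)\|_{L^p}\le K\|\nabla^mV\|_{L^p}$ for $s\in[0,S]$.
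\end{Lem}

\begin{proof}[Proof of Lemma \ref{le:growth}]
Suppose that $K$ exists. Each such $U$ is bounded and Lipschitz in space, and it belongs to $H^1$. For $d=2$ this uses $\int\Omega=0$, which is conserved. Applying $\B$ to \eqref{eq:vorticity} gives $U_s=-\mathbb P(U\cdot\nabla)U$, where $\mathbb P$ is the Leray projection. So the usual $L^2$ stability estimate applies.

Fix $V\neq0$ and $y\notin\supp\curl V$, and let $\Phi$ be the flow of $U$. Apply Lemma \ref{le:tracer} with $g=1$ and with $\nu$ the point mass at $y$ of size $\|\nabla^mV\|_{L^p}^p$. The solutions $U_\lambda$ with data $V+v_\lambda$ converge to $U$ in $L^2$, uniformly in time. For large $\lambda$ they satisfy $\|\nabla^mU_\lambda\|_{L^p}\le CK\|\nabla^mV\|_{L^p}$. Hence $J(\dd\Phi(S,y))\le CK$, and by \eqref{eq:J},
\begin{equation}\label{eq:Lip}
|\dd\Phi(S,y)|\le K_1\quad\text{for }y\notin\supp\curl V,
\end{equation}
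where $K_1$ does not depend on $V$ or $S$.

We contradict \eqref{eq:Lip} with a long columnar vortex. Write $y=(z,y')\in\R^2\times\R^{d-2}$. Choose $\theta\in C^\infty_c((0,\infty))$ with $\theta(r)=r^{-2}$ on $[1,3]$, and $\chi\in C^\infty_c(\R^{d-2})$ equal to $1$ on the unit ball. For $L\ge1$ set
\[
V=\chi(y'/L)\,\theta(|z|)\,(z^\perp,0),\qquad P=-\chi(y'/L)^2\int_{|z|}^\infty\theta(r)^2r\,\dd r .
\]
If $d=2$ we omit $y'$ and $\chi$. Then $(V\cdot\nabla)V+\nabla P=(0,\nabla_{y'}P)$ has $L^2$ norm at most $CL^{(d-2)/2-1}$, and $\|\dd V\|_{L^\infty}\le C$ uniformly in $L$. Let $\Phi_V$ be the flow of the stationary field $V$. The $L^2$ estimate and Gronwall's lemma give
\[
\sup_{s\le S}\|U(s)-V\|_{L^2}+\|\Phi(S)-\Phi_V(S)\|_{L^2}\le C_S\,L^{(d-2)/2-1}.
\]
Let $D\subset\R^2$ be the open unit disc centered at $(2,0)$. On $D\times\{|y'|<L\}$ we have $\curl V=0$, and $\Phi_V(S)$ acts on $z\in\mathbb C$ by $\Theta(z)=e^{iS/|z|^2}z$. Average the first two components of $\Phi(S,z,y')$ over $|y'|<L$. By \eqref{eq:Lip} the result is $K_1$-Lipschitz on $D$, and it converges to $\Theta$ in $L^2(D)$ as $L\to\infty$. So $\Theta$ is $K_1$-Lipschitz on $D$ for every $S$, which is false.
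\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inflation}]
Suppose that every element of $\Co\cap\U(u_*,\varepsilon)$, for some $u_*\in\Co$, has a solution on $[0,\tau]$ without inflow and of norm at most $M$. We will derive the property excluded by Lemma \ref{le:growth}.

Let $\beta=-\sigma>1$, and let $k\ge1$ be the largest integer less than $\beta$. Fix $V\in\Co$, $V\ne0$, and $S>0$. Choose $\eta$ with $0<\eta(m-d/p)<\beta-k$. For large $R$ take a point $x_R$ with $|x_R|=R$, and set
\[
\ell=R^{1-\eta},\qquad b=\frac{c\,\varepsilon}{\|\nabla^mV\|_{L^p}}\,R^\beta(\ell/R)^{m-d/p},\qquad v_R(x)=b\,V\Big(\frac{x-x_R}{\ell}\Big).
\]
Then $R^k=o(b)$, and in particular $\ell/b\to0$. The terms of order $j<m$ in $\|v_R\|$ are $O\big((\ell/R)^{m-j}\big)$. So $\|v_R\|<\varepsilon$ for large $R$, if $c=c(d,m,p)$ is small. Let $u$ be a solution as above with data $u_*+v_R$, and put
\[
U_R(s,y)=b^{-1}u(s\ell/b,\,x_R+\ell y),\qquad 0\le s\le S .
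\]
On $\{|y|<R/(2\ell)\}$ this is a solution with data $V$, and
\begin{equation}\label{eq:K}
\|\nabla^mU_R(s)\|_{L^p(|y|<R/(2\ell))}\le K\|\nabla^mV\|_{L^p},\qquad K=C(d,m,p,\delta)\,M/\varepsilon .
\end{equation}

Since $S\ell/b\to0$, the particles starting in $\supp u_*$ stay in a fixed ball. Let $\Lambda$ be a large number, to be chosen independently of $R$. Consider the times $s\le S$ up to which the rescaled particles from $\supp V$ stay in $\{|y|\le\Lambda\}$. As there is no inflow, at these times $\omega=\omega'+\omega''$, where $\omega'$ is bounded and supported in the fixed ball, and $\omega''$ is supported in $\{|x-x_R|\le\Lambda\ell\}$.

The rescaled form $\Omega_R$ of $\omega''$ is supported in a set of measure at most $|\supp V|$. Iterating the inequality $\|f\|_{L^p}\le C|\supp f|^{1/d}\|\nabla f\|_{L^p}$ and using \eqref{eq:K}, we bound $\Omega_R$ in $W^{m-1,p}$. Hence
\begin{equation}\label{eq:C1}
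\|\Omega_R\|_{L^1}+\|\Omega_R\|_{L^\infty}+\|\B\Omega_R\|_{L^\infty}\le C_1,
\end{equation}
with $C_1$ independent of $R$ and $\Lambda$.

The field $H=u-\B\omega'-\B\omega''$ is harmonic and $o(|x|^\beta)$, so it is a polynomial of degree at most $k$. The field $H+\B\omega''=u-\B\omega'$ is harmonic and uniformly bounded on $B_1$, so its derivatives at the origin are $O(1)$. By \eqref{eq:C1}, $|\nabla^j\B\omega''(0)|\le Cb\,\ell^{d-1}R^{1-d-j}$. These estimates bound the coefficients of $H$ and give
\[
\sup_{B_{2R}}|H|\le C\big(R^k+b\,(\ell/R)^{d-1}\big)=o(b).
\]
Also $\B\omega'=O(1)=o(b)$. Therefore
\begin{equation}\label{eq:isolated}
U_R=\B\Omega_R+o(1)\quad\text{uniformly on }\{|y|<R/(2\ell)\}.
\end{equation}
In particular, $|U_R|\le C_1+1$ there for large $R$. Choose $\Lambda>(C_1+1)S+\max_{\supp V}|y|$. Then the particles from $\supp V$ cannot reach $|y|=\Lambda$, and our estimates hold on all of $[0,S]$.

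By Lemma \ref{le:compact}, a subsequence of $U_R$ converges to a solution $U$ on $\R^d$ with data $V$ and vorticity $\Omega$ supported in $\{|y|\le\Lambda\}$. By \eqref{eq:isolated} and \eqref{eq:K}, we have $U=\B\Omega$ and $\|\nabla^mU(s)\|_{L^p}\le K\|\nabla^mV\|_{L^p}$. Since $K$ does not depend on $V$ or $S$, this contradicts Lemma \ref{le:growth}.
\end{proof}

\section{The case $\delta+d/p<-1$}\label{sec:barrier}
In this section $\beta=-\sigma>1$, and we abbreviate
\[
a=(\delta+m)p,\qquad q=(m-1)p>d .
\]
Given $M$, we may decrease $\tau$ so that, for all solutions of norm at most $M$, the backward trajectories from $B_1$ stay in $B_2$. Then
\begin{equation}\label{eq:inside}
B_1\subseteq\varphi(t,B_2\cap G_t)\quad\text{for }0\le t\le\tau .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main2}\,{\rm(a)} under condition \eqref{eq:condition}]
Assume \eqref{eq:ball}, and let $u_0\in\Co\cap\U(u_*,\varepsilon)$. We will construct a solution with data $u_0$, of norm at most $M$, that has no inflow. This contradicts Proposition \ref{prop:inflation}.

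Take $R>2$ with $\supp u_0\subset B_R$. Let $\nu_1$ be the normalized surface measure on $\Sigma=\partial B_{2R}$, and let $\nu_2$ be the normalized Lebesgue measure on $\{R\le|x|\le2R\}$. Apply Lemma \ref{le:tracer} with $g=\x^a$ and $\nu=cR^{-a}(\nu_1+\nu_2)$. If $c>0$ is small, independently of $R$, then $\|v_\lambda\|<\varepsilon$ for large $\lambda$, and so $u_0+v_\lambda\in\F_{M,\tau}$. In the limit we obtain a solution $u_R$ with data $u_0$ and norm at most $M$, whose flow $\varphi=\varphi_R$ satisfies
\begin{equation}\label{eq:barrier}
\int_{G_t}J(\dd\varphi)^p\,\langle\varphi\rangle^a\,\dd\nu_i\le CR^a,\qquad i=1,2,\quad 0\le t\le\tau .
\end{equation}
Here $C$ does not depend on $R$ or $t$.

\smallskip
\noindent{\em The barrier does not escape to infinity.} We claim that $\overline B_{2R}\subseteq G_\tau$. The set of $t$ with $\overline B_{2R}\subseteq G_t$ is an interval that is open in $[0,\tau]$. Take such a $t$. The open set $\varphi(t,B_{2R})$ has the volume of $B_{2R}$ and contains the origin by \eqref{eq:inside}. So its boundary $\varphi(t,\Sigma)$ meets $\overline B_{2R}$. By \eqref{eq:condition} we have $a\ge-\kappa p$. Hence \eqref{eq:J} and \eqref{eq:barrier} give
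\[
\int_\Sigma\big|\nabla\log\langle\varphi\rangle\big|^{\kappa p}\,\dd\nu_1\le\int_\Sigma|\dd\varphi|^{\kappa p}\langle\varphi\rangle^a\,\dd\nu_1\le CR^a .
\]
Since $\kappa p>d-1$, Morrey's inequality on $\Sigma$ bounds the oscillation of $\log\langle\varphi\rangle$. Thus $\varphi(t,\Sigma)$, and with it $\varphi(t,\overline B_{2R})$, lies in a ball that does not depend on $t$. The interval is therefore closed, and the claim follows.

\smallskip
\noindent{\em The barrier does not approach the origin.} Define
\[
f=\min\big(1,\,2-|\varphi(t)^{-1}|/R\big)\ \text{ on }\varphi(t,B_{2R}),\qquad f=0\ \text{ elsewhere}.
\]
By the claim, $f$ is Lipschitz, and $f=1$ on $B_1$ by \eqref{eq:inside}. From \eqref{eq:J} and \eqref{eq:barrier},
\[
\int|\nabla f|^q\x^a\,\dd x\le R^{-q}\int_{R\le|x|\le2R}|(\dd\varphi)^{-1}|^q\langle\varphi\rangle^a\,\dd x\le CR^{a+d-q}=CR^{(1-\beta)p}.
\]
The right side tends to zero as $R\to\infty$, and $q>d$. By Morrey's inequality, $f\to1$ uniformly on each fixed ball, uniformly in $t$. So for every $\rho>0$ and all large $R$,
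\begin{equation}\label{eq:shield}
B_\rho\subseteq\varphi_R(t,B_{2R}),\qquad 0\le t\le\tau .
\end{equation}

\smallskip
\noindent{\em Passing to the limit.} Let $u$ be a limit of the $u_R$ as $R\to\infty$, given by Lemma \ref{le:compact}. Suppose that the trajectories of $u$ from $\supp\omega_0$ exist up to time $t$, and that $\omega(t,x)\ne0$. Then $\omega_R(t,x)\ne0$ for large $R$. By \eqref{eq:shield} and \eqref{eq:cauchy}, we have $x\in\varphi_R(t,\supp\omega_0)$. The flows converge uniformly on $\supp\omega_0$, so $x\in\varphi(t,\supp\omega_0)$. Thus $u$ has no inflow.
\end{proof}

In the plane the vorticity is a transported scalar, and a barrier of finite frequency is enough.

\begin{proof}[Proof of Theorem \ref{th:main2}\,{\rm(b)}]
Let $\mathcal L_{M,\tau}$ be the set of data that have a solution of norm at most $M$ with $G_\tau=\R^2$. If the statement fails, some $\mathcal L_{M,\tau}$ is dense in a ball $\U(u_*,2\varepsilon)$. Let $u_0\in\Co\cap\U(u_*,\varepsilon)$. As before, it suffices to find a solution with data $u_0$ and norm at most $M$ that has no inflow.

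Choose $\theta$ with $(\beta-1)/(m-1)<\theta<(\beta-1)p$. Let $\zeta\in C_c^\infty((1,2))$ equal $1$ on a subinterval. For large $R$ put
\[
N=R^\theta,\qquad A=c\,\varepsilon R^{\beta-1}N^{1-m},\qquad v_R=\frac{AR^2}{N^2}\,\nabla^\perp\Big(\zeta(|x|/R)\cos(N|x|/R)\Big).
\]
Then $A\to0$, $|\curl v_R|\le CA$, and $\|v_R\|<\varepsilon$ if $c$ is small. There are at least $c'N$ circles $|x|=r_j$, with $R<r_1<r_2<\dots<2R$, on which $\curl v_R$ has alternating signs and modulus at least $A/2$. Choose data in $\mathcal L_{M,\tau}$ within $1/R$ of $u_0+v_R$, and so close to it that the two vorticities differ by at most $A/4$ on $B_{2R}$. Let $u_R$ be a corresponding solution.

We claim that \eqref{eq:shield} holds. Otherwise there are $t$ and $x_*\in B_\rho\setminus\varphi_R(t,B_{2R})$. By \eqref{eq:inside}, the segment from $0$ to $x_*$ leaves the nested sets $\varphi_R(t,B_{r_j})$ one after another. At the first exit points, $\omega_R(t)$ has alternating signs and modulus at least $A/4$. Group these points into at least $c''N$ disjoint intervals $I_i$, each containing $m$ of them, and let $D_i\subseteq B_\rho$ be the disc with diameter $I_i$. A polynomial of degree at most $m-2$ cannot alternate in sign at $m$ collinear points. So the Sobolev--Poincar\'e inequality gives
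\[
A/4\le\inf_{\deg P\le m-2}\|\omega_R(t)-P\|_{L^\infty(D_i)}\le C|I_i|^{m-1-2/p}\|\nabla^{m-1}\omega_R(t)\|_{L^p(D_i)} .
\]
The discs are disjoint, $\sum|I_i|\le\rho$, and $q>2$. By convexity,
\[
\|\nabla^{m-1}\omega_R(t)\|_{L^p(B_\rho)}^p\ge cA^p\sum_i|I_i|^{2-q}\ge c_\rho A^pN^{q-1}=c_{\rho,\varepsilon}R^{(\beta-1)p-\theta}.
\]
For large $R$ this contradicts $\|u_R\|\le M$, and the claim follows.

Let $u$ be a limit of the $u_R$. Its initial value is $u_0$. By \eqref{eq:shield}, for fixed $x$ and large $R$ we have $x=\varphi_R(t,y_R)$ with $y_R\in B_{2R}$, and so $\omega_R(t,x)=\omega_0(y_R)+O(A)$. If $\omega(t,x)\ne0$, then $y_R\in\supp\omega_0$ for large $R$. As in the previous proof, $u$ has no inflow.
\end{proof}

\appendix
\section{Auxiliary results}\label{sec:A}

\begin{Lem}\label{le:dense}
For every $\delta\in\R$, the space $\Co$ is dense in $\Wo^{m,p}_\delta$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{le:dense}]
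Let $u\in\Wo^{m,p}_\delta$, and let $\zeta_R=\zeta(\cdot/R)$, where $\zeta\in C_c^\infty(B_2)$ equals $1$ near $\overline B_1$. The function $u\cdot\nabla\zeta_R=\Div(\zeta_Ru)$ has mean zero and compact support in $\mathcal A_R=\{R<|x|<2R\}$. Bogovski\u\i's operator \cite[Section III.3]{Galdi} is a bounded right inverse of the divergence, from the mean zero functions in $W^{m-1,p}_0(\mathcal A_1)$ to $W_0^{m,p}(\mathcal A_1)$, where the subscript denotes zero boundary values. After rescaling it gives $w_R$, supported in $\overline{\mathcal A}_R$, with $\Div w_R=u\cdot\nabla\zeta_R$ and $\|w_R\|\le C\|u\|_{W^{m,p}_\delta(\mathcal A_R)}\to0$. The fields $\zeta_Ru-w_R$ are divergence free, compactly supported, and converge to $u$. It remains to mollify them.
\end{proof}

\begin{Lem}\label{le:compact}
Let $\mathcal O\subseteq\R^d$ be open. Suppose that on each open $\mathcal O'\Subset\mathcal O$ the $u_n$ are, for large $n$, solutions that are bounded in $L^\infty\big((0,\tau),W^{m,p}(\mathcal O')\big)$, with data converging to $u_0$ in $L^1(\mathcal O')$. Then a subsequence converges weakly-$*$ in these spaces to a solution $u$ on $\mathcal O$ with data $u_0$, and $\omega_n\to\omega$ locally uniformly on $[0,\tau]\times\mathcal O$. If $\mathcal O=\R^d$ and $\K\subseteq G_t$ is compact, then for large $n$ the trajectories of $u_n$ from $\K$ exist on $[0,t]$, and $\varphi_n(t)\to\varphi(t)$ and $\dd\varphi_n(t)\to\dd\varphi(t)$ uniformly on $\K$.
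\end{Lem}

\begin{proof}[Proof of Lemma \ref{le:compact}]
A diagonal subsequence converges weakly-$*$. By \eqref{eq:vorticity}, the $\omega_n$ are Lipschitz in time with values in $L^p_{\rm loc}$, and they are locally H\"older in space, with uniform bounds. So they converge locally uniformly. The last term in \eqref{eq:weak} equals $-\int_0^t\!\int\omega(u,\phi)\,\dd x\,\dd s$. Hence \eqref{eq:weak}, integrated against a test function of $t$, passes to the limit.

For the last statement, multiply $u_n$ and $u$ by a cutoff that equals $1$ near the trajectories of $u$ from $\K$. The new fields are bounded in $L^\infty\big((0,\tau),C^{1,\theta}\big)$ for some $\theta>0$. Their flows are therefore Lipschitz in time and bounded in $C^{1,\theta}$ on compact sets, uniformly in $n$. If $\widetilde\varphi$ is a locally uniform limit of these flows, then weak-$*$ convergence gives
\[
\int_0^su_n\big(r,\widetilde\varphi(r,x)\big)\,\dd r\to\int_0^su\big(r,\widetilde\varphi(r,x)\big)\,\dd r .
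\]
Together with the uniform Lipschitz bound on $u_n$, this shows that $\widetilde\varphi$ is the flow of $u$. The flows thus converge in $C^1$ on compact sets, and for large $n$ the trajectories from $\K$ stay where the cutoff equals $1$.
\end{proof}

\end{document}
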